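\documentclass[11pt, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sk}{Sk}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\title[Subexponential growth of ternary spinal groups]{On the subexponential growth of some spinal groups acting on the ternary tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Francoeur's theorem that the groups in a family of spinal groups acting on the ternary rooted tree have subexponential growth. The proof requires no assumption on the defining sequence.
\end{abstract}

\maketitle

\section{Introduction}

The word growth of a finitely generated group counts the elements that are products of at most $n$ generators. Milnor asked in 1968 whether this number can grow faster than every polynomial and yet subexponentially \cite{Milnor68}, and Grigorchuk showed in 1983 that it can \cite{Grigorchuk83,Grigorchuk84}. His first example acts on a rooted tree. The upper bound on its growth comes from a loss of length: the sections of a long element on a suitable level are, in total, shorter than the element by a definite proportion.

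Other groups have infinitely many \emph{incompressible} elements, which lose no length on any level. One of them is the group of automorphisms of the ternary tree studied by Fabrykowski and Gupta in \cite{FabrykowskiGupta85,FabrykowskiGupta91}. Bartholdi and Pochon gave a complete proof of its intermediate growth by analysing these elements \cite{BartholdiPochon09}.

Francoeur extended their method to a family of spinal groups $G_\omega$, indexed by sequences $\omega=\omega_0\omega_1\dots$ of epimorphisms $(\ZZ/3\ZZ)^m\to\ZZ/3\ZZ$. He proved \cite[Theorem 4.6]{Francoeur20} that $G_\omega$ has subexponential growth if there is an $l$ such that
\begin{equation}\label{eq:Hypothesis}
\ker\omega_k\cap\dots\cap\ker\omega_{k+l}=1\quad\text{for infinitely many }k.
\end{equation}
This covers the groups of \v{S}uni\'{c} \cite{Sunic07} that act on the ternary tree. His proof combines a general growth criterion, obtained by factoring elements into incompressible ones, with a polynomial bound on the number of incompressible elements.

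We will prove this theorem, without the assumption \eqref{eq:Hypothesis}, by a direct count of words which makes no use of incompressible elements or of the general criterion. The rooted generators have length zero in \cite{BartholdiPochon09,Francoeur20}. We give them length one, and we do not reduce the sections of a word. Every change between successive rooted letters then costs length, on the same level or the next. Consequently, either a word loses a proportion of its length on some level, or the element it represents is encoded by at most $m+1$ strings which are nearly periodic.

Several ingredients come from earlier work. Lemma \ref{lemma:ManyRepetitions} is a form of Grigorchuk's counting argument. Treating separately the words that lose little length is an idea used by Bux and P\'erez \cite{BuxPerez06}, and our final inequality has the same shape as the one in the proof of \cite[Proposition 5]{BartholdiPochon09}. The computation with three consecutive directed letters in Lemma \ref{lemma:Breaks} appears in \cite[Section 4]{BartholdiPochon09} and \cite[Section 4]{Francoeur20}, as does the idea of recovering directed letters from the rooted letters of lower levels.

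Section \ref{sec:Preliminaries} contains the definitions. Words that lose much length are dealt with in Section \ref{sec:Repetitions}. We treat the remaining words and prove the theorem in Section \ref{sec:Growth}.

\section{Preliminaries}\label{sec:Preliminaries}

\subsection{Word growth}

Let $G$ be a group with a finite symmetric generating set $S$ containing $1$. We write $|g|$ for the word length of $g$ and $\gamma(n)$ for the number of elements of length at most $n$. Since $\gamma$ is submultiplicative, the \emph{growth rate} $\lim_{n\to\infty}\gamma(n)^{1/n}$ exists. It lies between $1$ and $|S|$, and $G$ has \emph{subexponential growth} when it equals $1$. The series $\sum_{g\in G}q^{-|g|}$ converges for every $q$ larger than the growth rate.

\subsection{The ternary tree}

The vertices of the ternary rooted tree are the finite strings over $X=\ZZ/3\ZZ$, and its $j$-th level is $X^j$. Let $a$ be the automorphism $xv\mapsto(x+1)v$, where $x\in X$, and let $A=\{1,a,a^2\}$. Given automorphisms $g_0,g_1,g_2$, we denote by $(g_0,g_1,g_2)$ the automorphism $xv\mapsto x\,g_x(v)$. Thus
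\[a\,(g_0,g_1,g_2)\,a^{-1}=(g_2,g_0,g_1).\]
If $g=(g_0,g_1,g_2)a^s$, we call $g_0,g_1,g_2$ the \emph{sections} of $g$. Sections on lower levels are defined by $g_{vx}=(g_v)_x$.

\subsection{Spinal groups}

Fix $m\geq1$ and let $B=(\ZZ/3\ZZ)^m$. Let $\Omega$ be the set of all sequences $\omega=\omega_0\omega_1\dots$ in $\Hom(B,A)$, and let $\sigma\colon\Omega\to\Omega$ be the left shift. Identifying $A$ with $\ZZ/3\ZZ$, we may view the $\omega_j$ as linear forms on $B$. For $b\in B$, define an automorphism $b_\omega$ recursively by
\[b_\omega=(b_{\sigma\omega},\ \omega_0(b),\ 1).\]
The map $b\mapsto b_\omega$ is a homomorphism, and $b_\omega$ is determined by the values $\omega_j(b)$, $j\geq0$. Let $B_\omega$ be the image of this map and let
\[G_\omega=\langle A,B_\omega\rangle.\]
Lengths in $G_\omega$ are taken with respect to $A\cup B_\omega$. We write $\gamma_\omega$ for the growth function and $\kappa_\omega$ for the growth rate.

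\begin{remark}
In \cite[Section 4]{Francoeur20}, the first level is labelled $1,2,3$, and the recursion reads $b_\omega=(\omega_0(b),1,b_{\sigma\omega})$. Reducing the labels modulo $3$ gives our definition. The groups considered there are the $G_\omega$ for which all the $\omega_j$ are surjective and $\bigcap_{j\geq k}\ker\omega_j=1$ for every $k$.
\end{remark}

\section{Repetitions and growth}\label{sec:Repetitions}

\subsection{Sections of words}

A \emph{word} is a finite sequence of letters from the disjoint union of $A$ and $B$. The identity elements of $A$ and $B$ count as letters, and words are never simplified. A word represents an element of $G_\omega$ when each $B$-letter $b$ is read as $b_\omega$.

Let $u$ be a word. A $B$-letter of $u$ has \emph{position} $c\in X$ if the product of the $A$-letters to its left is $a^c$. We build three words $u_0,u_1,u_2$, initially empty, by going through the $B$-letters of $u$ from left to right with the following rule:
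\begin{quote}
a letter $b$ of position $c$ writes the $B$-letter $b$ at the end of $u_c$ and the $A$-letter $\omega_0(b)$ at the end of $u_{c+1}$.
\end{quote}
Suppose that $u$ represents $g\in G_\omega$. Moving the $A$-letters to the right expresses $g$ as the product of the conjugates $a^cb_\omega a^{-c}$, followed by a power of $a$. Hence $g=(g_0,g_1,g_2)a^s$, where $g_x$ is the element of $G_{\sigma\omega}$ represented by $u_x$. Repeating the construction with $\omega_1,\omega_2,\dots$ gives, for each $v\in X^j$, a word $u_v$ that represents $g_v\in G_{\sigma^j\omega}$. We call the list $(u_v)_{v\in X^j}$ \emph{level $j$} of $u$. This list depends on $\omega$, which will always be fixed in advance.

For $n\geq1$, let $W_n$ be the set of words
\[w=a_1b_1a_2b_2\dots a_nb_n\qquad(a_i\in A,\ b_i\in B).\]
Since $A$ and $B_\omega$ are groups, every element of $G_\omega$ of length at most $2n-1$ is represented by a word in $W_n$. For $j\geq0$, the letters on level $j+1$ of $w$ are the $b_i$ and the $\omega_j(b_i)$, once for each $i$. In particular, \emph{every level of $w$ has exactly $2n$ letters}.

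\subsection{Words with many repetitions}

\begin{defn}
A \emph{repetition} in a word is a pair of adjacent letters that are both $A$-letters or both $B$-letters. We denote by $r_j(w)$ the total number of repetitions in the words $w_v$, $v\in X^j$.
\end{defn}

\begin{lemma}\label{lemma:ManyRepetitions}
Let $\omega\in\Omega$, $j\geq0$ and $q>\kappa_{\sigma^j\omega}$. There is a constant $C$ such that, for all $n$ and $r$, the words $w\in W_n$ with $r_j(w)\geq r$ represent at most $Cq^{2n-r}$ elements of $G_\omega$.
\end{lemma}
\begin{proof}
Let $g$ be represented by such a word. Multiplying together adjacent letters of the same type on level $j$, we obtain
\[\sum_{v\in X^j}|g_v|\leq 2n-r.\]
Let $P=\sum_{h\in G_{\sigma^j\omega}}q^{-|h|}$, which is finite. Each tuple $(g_v)_{v\in X^j}$ satisfying this inequality contributes at least $q^{-(2n-r)}$ to the expansion of $P^{3^j}$, so there are at most $P^{3^j}q^{2n-r}$ such tuples. The element $g$ is determined by its tuple and by one power of $a$ for each of the fewer than $3^j$ vertices above level $j$. We can therefore take $C=(3P)^{3^j}$.
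\end{proof}

\section{Growth of spinal groups}\label{sec:Growth}

We now consider words with few repetitions. We will see that, once the $B$-letters are hidden, their levels are nearly periodic, and that a bounded number of these levels is enough to recover the group element.

\subsection{Skeletons}

\begin{defn}
Let $w\in W_n$. The \emph{skeleton} $\Sk_j(w)$ is obtained by writing the words $w_v$, $v\in X^j$, in the lexicographic order of $v$, separating them by the symbol $\#$, and replacing every $B$-letter by $*$. It is a string $z_1\dots z_N$ of length $N=2n+3^j-1$ in the five symbols $1,a,a^2,*,\#$. A \emph{break} in such a string is an index $p$ with $z_p\neq z_{p+2}$.
\end{defn}

\begin{lemma}\label{lemma:Breaks}
The skeleton $\Sk_j(w)$ has at most $4r_j(w)+2r_{j+1}(w)+5\cdot3^j$ breaks.
\end{lemma}
\begin{proof}
To a break $p$, associate the window $z_{p-1}\dots z_{p+3}$. At most $5\cdot3^j$ of these windows contain a $\#$ or run over an end of the string, and at most $4r_j(w)$ contain a repetition. Every other window alternates between $A$-letters and stars. As $z_p\neq z_{p+2}$, it comes from a subword
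\[b\,a^e\,b'\,a^f\,b''\qquad(e,f\in\ZZ/3\ZZ,\ e\neq f)\]
of some word $u=w_v$ on level $j$. Let $c$ be the position of $b$. There are three cases.
\begin{itemize}
\item If $e=0$ or $f=0$, two consecutive $B$-letters have the same position, so they write adjacent $B$-letters.
\item If $(e,f)=(1,2)$, the positions are $c,c+1,c$. Then $b'$ writes nothing in $u_c$, so $b$ and $b''$ write adjacent $B$-letters there.
\item If $(e,f)=(2,1)$, the positions are $c,c+2,c$. Then $b'$ writes nothing in $u_{c+1}$, so $b$ and $b''$ write adjacent $A$-letters there.
\end{itemize}
In each case, two of $b,b',b''$ write a repetition on level $j+1$. A repetition determines the two letters that wrote it, and these lie together in at most two triples of consecutive $B$-letters. Hence there are at most $2r_{j+1}(w)$ such windows.
\end{proof}

For $0<\epsilon<1$, let $\theta(\epsilon)=(1+4\epsilon)^2\epsilon^{-6\epsilon}$. Note that $\theta(\epsilon)>1$ and that $\theta(\epsilon)\to1$ as $\epsilon\to0$.

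\begin{lemma}\label{lemma:FewSkeletons}
Let $j\geq0$ and $0<\epsilon<1$. There is a constant $C$ such that, for all $n$, the words $w\in W_n$ with $r_j(w)\leq\epsilon n$ and $r_{j+1}(w)\leq\epsilon n$ have at most $C\theta(\epsilon)^n$ different skeletons $\Sk_j(w)$.
\end{lemma}
\begin{proof}
Give a string with $k$ breaks the weight $\epsilon^k$. After the first two symbols, each symbol can be chosen in one way that creates no break and in four ways that create one. The strings of length $N$ thus have total weight $25(1+4\epsilon)^{N-2}$, so at most $25(1+4\epsilon)^{N-2}\epsilon^{-K}$ of them have at most $K$ breaks. Take $N=2n+3^j-1$ and, by Lemma \ref{lemma:Breaks}, $K=6\epsilon n+5\cdot3^j$.
\end{proof}

For $\omega\in\Omega$, let $J_\omega$ be the set of $j\geq0$ such that $\omega_j$ is not in the linear span of $\omega_0,\dots,\omega_{j-1}$. The corresponding forms are linearly independent, so $|J_\omega|\leq m$.

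\begin{lemma}\label{lemma:Decoding}
The element of $G_\omega$ represented by $w\in W_n$ is determined by $\Sk_0(w)$ and the skeletons $\Sk_{j+1}(w)$ with $j\in J_\omega$.
\end{lemma}
\begin{proof}
Write $w=a_1b_1\dots a_nb_n$. We show by induction on $j$ that these data determine
\begin{enumerate}
\item the skeleton $\Sk_j(w)$ and, for each star in it, the index $i$ of the letter $b_i$ that it hides;
\item the values $\omega_k(b_i)$ for all $k<j$ and all $i$.
\end{enumerate}
This is clear for $j=0$. Assume that it holds for $j$. The positions of the $B$-letters on level $j$ can be computed from $\Sk_j(w)$, so we know the two places on level $j+1$ where each $b_i$ writes $b_i$ and $\omega_j(b_i)$. If $j\in J_\omega$, we read the value $\omega_j(b_i)$ at its place in $\Sk_{j+1}(w)$. Otherwise, we compute it as a linear combination of the values $\omega_k(b_i)$, $k<j$. In both cases, we obtain (1) and (2) for $j+1$.

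The data therefore determine every $\omega_k(b_i)$, and hence every automorphism $(b_i)_\omega$. The letters $a_i$ appear in $\Sk_0(w)$.
\end{proof}

\subsection{Subexponential growth}

It remains to combine the two counts.

\begin{thm}\label{thm:Main}
For every $\omega\in\Omega$, the group $G_\omega$ has subexponential growth.
\end{thm}
\begin{proof}
Let $\kappa=\sup_{\omega\in\Omega}\kappa_\omega$, so that $1\leq\kappa\leq|A|+|B|$. Fix $\omega\in\Omega$, $0<\epsilon<1$ and $q>\kappa$. Choose $L\geq1$ such that $L\geq j+2$ for all $j\in J_\omega$. The constants $C_1,C_2$ below may depend on these choices, but not on $n$.

By Lemma \ref{lemma:ManyRepetitions}, the words $w\in W_n$ with $r_j(w)\geq\epsilon n$ for some $j\leq L$ represent at most $C_1q^{(2-\epsilon)n}$ elements. For the other words, Lemma \ref{lemma:FewSkeletons} applies to each of the at most $m+1$ skeletons in Lemma \ref{lemma:Decoding}, so they represent at most $C_2\theta(\epsilon)^{(m+1)n}$ elements. Thus
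\[\gamma_\omega(2n-1)\leq C_1q^{(2-\epsilon)n}+C_2\theta(\epsilon)^{(m+1)n}.\]
Taking $n$-th roots, and letting $n\to\infty$ and then $q\to\kappa$, we get
\[\kappa_\omega^2\leq\max\left\{\kappa^{2-\epsilon},\ \theta(\epsilon)^{m+1}\right\}.\]
The right-hand side does not depend on $\omega$, so it also bounds $\kappa^2$. If $\kappa>1$, this forces $\kappa^2\leq\theta(\epsilon)^{m+1}$ for every $\epsilon$, which is impossible because $\theta(\epsilon)\to1$ as $\epsilon\to0$. Hence $\kappa=1$.
\end{proof}

\begin{remark}
Theorem \ref{thm:Main} contains \cite[Theorem 4.6]{Francoeur20}, and it also covers groups of Francoeur's family for which \eqref{eq:Hypothesis} fails for every $l$. For example, let $m=3$ and let $\omega$ run cyclically through the three coordinate forms, in constant blocks of lengths $1,2,3,\dots$. An interval on which the kernels intersect trivially must contain a whole block, so for each $l$ there are only finitely many such intervals of length $l+1$.
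\end{remark}

\end{document}
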